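\documentclass[12pt,a4paper,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{A frozen phase for the conserved lattice gas and the Manna model in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the conserved lattice gas, also called the facilitated exclusion process, a particle on $\ZZ^d$ may jump only while a neighbouring site is occupied. Simulations indicate that the system freezes at low density. To our knowledge, for $d\geq 2$ this had not been proved at any positive density. We prove that it freezes from every translation invariant ergodic law of density below $1/(2d)$. From Bernoulli initial conditions, the number of jumps at a site has a stretched exponential tail. We also prove that the Manna model and the stochastic sandpile freeze at all densities below $1/2$, in every dimension. The proofs use neither monotonicity nor an abelian property. We match the particles with a slightly denser background, show that activity consumes the electrostatic energy of this matching, and localise the estimate by a multiscale argument.
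\end{abstract}

\noindent 2020 Mathematics Subject Classification: 60K35, 82C22, 82C26.

\section{Introduction}

Absorbing-state phase transitions with a conserved number of particles have long been studied in physics, largely because of their relation to self-organised criticality~\cite{dmvz}. Two standard examples are the conserved lattice gas~\cite{rpv} and Manna's sandpile~\cite{manna}. In both, particles move only when they are crowded. Motion is expected to die out at low density and to go on forever at high density. The proofs of such a transition that we know for $d\geq2$ rely on monotonicity or on an abelian property, which allows the moves to be performed in any convenient order. These two models have neither. We show here that both have a frozen phase in every dimension.

A configuration of the \emph{conserved lattice gas} is an element $\eta\in\{0,1\}^{\ZZ^d}$. A particle is \emph{active} if at least one of its $2d$ neighbouring sites is occupied. At rate one, each active particle chooses a neighbouring site uniformly, and it jumps there if that site is empty. We say that the process \emph{fixates} if, for every $x$, the function $t\mapsto\eta_t(x)$ is eventually constant.

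Write $B_R=[-R,R]^d\cap\ZZ^d$, and define the upper density of a configuration as
\begin{equation}\label{eq:upper_density}
\bar\rho(\eta)=\sup_{\gamma>0}\ \limsup_{R\to\infty}\ \max_{x\in B_R}\ \frac{1}{|B_{\lceil\gamma R\rceil}|}\sum_{z\in B_{\lceil\gamma R\rceil}}\eta(x+z).
\end{equation}
Our first result establishes the frozen phase.

\begin{teo}\label{teo:fixation}
Let $d\geq1$ and suppose that $\bar\rho(\eta_0)<1/(2d)$. Almost surely, the conserved lattice gas started from $\eta_0$ fixates, and its limit contains no active particle. In particular, this holds when the law of $\eta_0$ is translation invariant and ergodic, with density $\rho<1/(2d)$.
\end{teo}

For ergodic laws of density $\rho\in(1/2,1)$ the process almost surely does not fixate, by a simple argument recalled in Appendix~\ref{apdx}. Both phases are therefore present in every dimension.

The second result bounds the number $N$ of jumps that are ever made from the origin.

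\begin{teo}\label{teo:tail}
Let $d\geq1$, and let $\eta_0$ be i.i.d.\ Bernoulli of density $\rho<1/(2d)$. There exists $c=c(d,\rho)>0$ such that, for all $k\geq1$,
\begin{equation}
\PP[N\geq k]\leq c^{-1}\exp\big(-c\,k^{d/(d+2)}\big).
\end{equation}
\end{teo}

We now turn to sandpiles. Fix a function $\kappa:\NN_0\to\NN_0$ with
\begin{equation}\label{eq:kappa}
\kappa(0)=\kappa(1)=0\qquad\text{and}\qquad 1\leq\kappa(j)\leq j\quad\text{for } j\geq2.
\end{equation}
In the \emph{sandpile with rule $\kappa$}, each site $x$ with $\eta(x)\geq2$ topples at rate one. When it does, $\kappa(\eta(x))$ of its particles jump to independent uniformly chosen neighbours. The choice $\kappa(j)=j$, for $j \geq 2$, is the Manna model. The choice $\kappa(j)=2$ is its abelian variant, known as the stochastic sandpile.

\begin{teo}\label{teo:manna}
Let $d\geq1$ and let $\kappa$ satisfy~\eqref{eq:kappa}. Suppose that $\eta_0\in\NN_0^{\ZZ^d}$ is i.i.d., with a finite exponential moment and mean $\rho<1/2$. Then the expected number of topplings at the origin is finite. In particular, the sandpile fixates almost surely.
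\end{teo}

\begin{remark}
The threshold $1/(2d)$ is exact for $d=1$. For $d=2$, simulations place the transition near $0.33$~\cite{hl,erss}, to be compared with our $1/4$. We do not prove that the two phases are separated by a single critical density, nor that activity survives at some density below $1/2$. Our lattice gas has a fixed rate per direction, as in~\cite{gls,erss}. The variant in which an active particle chooses only among its empty neighbours is not covered.
\end{remark}

\paragraph{Proof overview.} The mechanism is easiest to see on a finite torus. Regard the particles as unit charges, neutralised by a fixed background $m$, and consider the energy $\langle\eta-m,(-\Delta)^{-1}(\eta-m)\rangle$. The mean motion of the particles is the Laplacian of the activity. Because of this, an active particle at $x$ contributes $-2(1-m(x))$ to the drift of the energy. Each jump that is actually performed also adds a self-interaction term of at most $2$. Since at least one of the $2d$ directions of an active particle is blocked, its total contribution is at most
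\begin{equation*}
-2(1-m(x))+2\Big(1-\frac1{2d}\Big)=-2\Big(\frac1{2d}-m(x)\Big).
\end{equation*}
So activity consumes energy wherever the background is below $1/(2d)$.

On $\ZZ^d$ the energy is infinite. For $d\leq2$ and a constant background, even the energy per site is infinite. Moreover, no known invariant measure controls the density at later times.

To get around this we use a small margin of density and a multiscale argument, loosely inspired by Baldasso and Teixeira~\cite{bt}. They sprinkle a small extra density, which allows them to match a conservative system, box by box, with a denser one, and they remake the matching when it fails. The errors are stretched exponentially small, so they can be summed in a multiscale argument. In their setting the matching leads to a pointwise domination between two attractive systems. That is not available here. We match the particles instead with a background of density $\rho+\epsilon$, and measure the distance to it in energy.

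For Theorem~\ref{teo:manna} we build one matching, on boxes of many sizes, with finite energy per site. For Theorems~\ref{teo:fixation} and~\ref{teo:tail} we build a new matching at each scale. We show that, while the activity in $B_{4R}$ is moderate, the density there cannot change much, and the energy estimate then keeps the activity in $B_R$ moderate. At any finite time the activity is moderate on all large scales, so the bound descends from infinity.

\paragraph{Related works.} In one dimension the facilitated exclusion process is well understood, and its critical density is $1/2$; see Blondel, Erignoux and Simon~\cite{bes}. For $d\geq2$, the frozen phase is the starting point of the work of Hexner and Levine~\cite{hl} and of Goldstein, Lebowitz and Speer~\cite{gls} on hyperuniformity. It also underlies the scaling theory of Erignoux, Roget, Shapira and Simon~\cite{erss}, who use the gradient structure of the model as we do. In these works its existence rests on simulations.

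For the stochastic sandpile, fixation at low density was proved by Rolla and Sidoravicius~\cite{rs} on $\ZZ$, by Sidoravicius and Teixeira~\cite{st} on $\ZZ^d$, and by Campailla, Forien and Taggi~\cite{cft} on vertex-transitive graphs. The last paper also shows that the critical density on $\ZZ^d$ is less than one. Podder and Rolla~\cite{pr} reached the bound $1/2$ for $d=1$. All these proofs use the abelian property. We are not aware of an earlier proof of the bound $1/2$ for $d\geq2$, or of fixation for the original Manna rule in these dimensions. For activated random walks, an explicit bound and its independence from the ergodic initial law are due, respectively, to Stauffer and Taggi~\cite{stt} and to Rolla, Sidoravicius and Zindy~\cite{rsz}. Related monotone models include two-type annihilation~\cite{crs} and parking~\cite{bp}.

Our energy is the $H^{-1}$ norm, a classical tool for hydrodynamic limits of gradient systems~\cite{cy,fs}. The boxes of our matching come from a Calder\'on--Zygmund stopping rule. The descent through scales is modelled on the non-degeneracy estimate for the obstacle problem~\cite{caffarelli}.

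\paragraph{Structure of the paper.} Section~\ref{sec:models} constructs the processes and introduces the energy. Section~\ref{sec:matching} contains the matching and the proof of Theorem~\ref{teo:manna}. The multiscale argument, which gives Theorems~\ref{teo:fixation} and~\ref{teo:tail}, is in Section~\ref{sec:frozen}. Two facts on ergodic initial laws are left to the Appendix.

\section{The models}\label{sec:models}

We write $x\sim y$ for neighbouring sites, $\langle f,h\rangle=\sum_xf(x)h(x)$, and
\begin{equation*}
\Delta h(x)=\frac1{2d}\sum_{y\sim x}\big(h(y)-h(x)\big).
\end{equation*}
The symbol $\nabla$ stands for a difference along any coordinate direction, and $\ind_x$ for the indicator function of the site $x$. The constant $C$ depends only on $d$ and may change from line to line.

\subsection{A graphical construction}

Give each site an independent Poisson clock of rate one, and attach to each ring a sequence of independent uniform directions. When the clock at $x$ rings, apply the rule of the model at $x$ using these directions. The rules have finite range, so Harris' construction defines the process from any initial configuration. It does so in a translation covariant way.

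In a sandpile, a particle that visits the origin by time $t$ follows a nearest-neighbour path whose clocks ring in increasing order. The probability that there is such a path of length $j$ is at most $(2dt)^j/j!$, and this event is independent of $\eta_0$. Under the assumptions of Theorem~\ref{teo:manna}, it follows that
\begin{equation}\label{eq:moments}
\sup_{s\leq t}\eta_s(0)\quad\text{has finite moments of all orders, for every } t.
\end{equation}

Define the \emph{activity} of a configuration by
\begin{equation*}
a(x)=\begin{cases}
\eta(x)\,\ind\{\eta(y)=1\text{ for some } y\sim x\},&\text{for the lattice gas},\\
\kappa(\eta(x)),&\text{for a sandpile},
\end{cases}
\end{equation*}
and write $a_t$ for the activity of $\eta_t$. Let $\LL$ be the generator.

\begin{lemma}\label{lemma:gradient}
In each model, $\LL\langle h,\eta\rangle=\langle\Delta h,a\rangle$ for all finitely supported $h$.
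\end{lemma}

\begin{proof}
For a sandpile this is the definition of the dynamics. For the lattice gas,
\begin{equation*}
\LL\langle h,\eta\rangle=\frac1{2d}\sum_x\sum_{y\sim x}a(x)\big(1-\eta(y)\big)\big(h(y)-h(x)\big).
\end{equation*}
If $x\sim y$, then $a(x)\eta(y)=\eta(x)\eta(y)$, which is symmetric in $x$ and $y$. The terms containing $\eta(y)$ therefore cancel.
\end{proof}

\subsection{The energy}

Let $P=I+\frac12\Delta$ be the transition operator of the lazy random walk, and $p_n=P^n\ind_0$. The operator $P$ is self-adjoint and $0\leq P\leq I$. We use the standard bounds~\cite[Chapter 2]{ll}
\begin{equation}\label{eq:heat}
\|\nabla^jp_n\|_\infty\leq Cn^{-(d+j)/2}\quad(j=0,1,2),\qquad\|\nabla p_n\|_1\leq Cn^{-1/2},
\end{equation}
valid for $n\geq1$. Our energies are the quadratic forms of the truncated Green operator
\begin{equation}\label{eq:green}
G_n=\frac12\sum_{j=0}^{n-1}P^j,\qquad\text{which satisfies}\qquad G_n\geq0\quad\text{and}\quad-\Delta G_n=I-P^n.
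\end{equation}
Its kernel $g_n=G_n\ind_0$ has finite support.

\begin{lemma}\label{lemma:green}
For $n\geq1$ and $e\sim0$,
\begin{gather}
0\leq g_n(0)-g_n(e)\leq1,\qquad\langle\Delta\ind_0,G_n\Delta\ind_0\rangle\leq1,\label{eq:self}\\
\|g_n\|_1\leq n,\qquad\|\nabla g_n\|_1\leq C\sqrt n,\qquad g_n(0)\leq C\sqrt n.\label{eq:green_size}
\end{gather}
\end{lemma}

\begin{proof}
By symmetry, $g_n(0)-g_n(e)=-\Delta g_n(0)=1-p_n(0)$. Next, $\Delta G_n\Delta=-\Delta(I-P^n)\leq-\Delta$ as operators, and $\langle\ind_0,-\Delta\ind_0\rangle=1$. The bounds in~\eqref{eq:green_size} follow by summing $\|p_j\|_1=1$ and~\eqref{eq:heat} over $j<n$.
\end{proof}

\section{The sprinkled matching}\label{sec:matching}

This section proves Theorem~\ref{teo:manna}. The main ingredient is the next proposition. It says that, at the price of an arbitrarily small extra density, the particles can be moved onto a bounded background by a square integrable flow. Let $e_1,\dots,e_d$ be the coordinate vectors.

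\begin{prop}\label{prop:matching}
Let $\eta_0\in\NN_0^{\ZZ^d}$ be i.i.d., with a finite exponential moment and mean $\rho$, and let $\epsilon>0$. On an enlarged probability space there are random fields $m,F_1,\dots,F_d$, jointly translation invariant with $\eta_0$, such that $0\leq m\leq\rho+\epsilon$, $\EE[F_i(0)^2]<\infty$ for each $i$, and
\begin{equation}\label{eq:divergence}
\eta_0(x)-m(x)=\sum_{i=1}^d\big(F_i(x)-F_i(x-e_i)\big),\qquad x\in\ZZ^d.
\end{equation}
\end{prop}

We first deduce the theorem, and construct the matching afterwards.

\begin{proof}[Proof of Theorem~\ref{teo:manna}]
Choose $\epsilon>0$ with $\rho+\epsilon<1/2$. Take $m$ and $F$ as in Proposition~\ref{prop:matching}, independent of the clocks.

Consider the Hilbert space of square integrable random fields that are translation covariant functions of $(\eta_0,m,F)$ and of the graphical construction. Its inner product is $(X,Y)=\EE[X(0)Y(0)]$, and its norm is denoted by $\|\cdot\|$. Shifts are unitary on this space. Hence $P$ is self-adjoint on it, $0\leq P\leq I$, and~\eqref{eq:green} holds. Set
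\begin{equation*}
f_t=\eta_t-m\qquad\text{and}\qquad V_n(t)=(f_t,G_nf_t)\geq0.
\end{equation*}

We begin with the initial energy. Write~\eqref{eq:divergence} as $f_0=DF$. Then $DD^*=-2d\Delta$, so the squared operator norm of $G_n^{1/2}D$ equals the norm of $2d(I-P^n)$, which is at most $2d$. Therefore
\begin{equation}\label{eq:initial}
V_n(0)\leq K:=2d\sum_{i=1}^d\EE[F_i(0)^2],\qquad\text{for all } n.
\end{equation}

Next we compute the derivative of $V_n$. Since $g_n$ has finite support, $V_n(t)$ is the expectation of a local quadratic function of $f_t$, and~\eqref{eq:moments} justifies Dynkin's formula. Let $\chi$ be the change in the configuration that a ring at the origin would cause at time $t$. That is,
\begin{equation*}
\chi=\sum_{i=1}^{a_t(0)}(\ind_{Y_i}-\ind_0),
\end{equation*}
where the $Y_i$ are independent uniform neighbours of the origin. Lemma~\ref{lemma:gradient} and translation invariance give
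\begin{equation}\label{eq:derivative}
V_n'(t)=2(a_t,\Delta G_nf_t)+\EE\langle\chi,G_n\chi\rangle.
\end{equation}
Each summand of $\chi$ has mean $\Delta\ind_0$. By~\eqref{eq:self}, the conditional expectation of $\langle\chi,G_n\chi\rangle$ given $a_t(0)=k$ is
\begin{equation*}
2k\big(g_n(0)-g_n(e_1)\big)+k(k-1)\langle\Delta\ind_0,G_n\Delta\ind_0\rangle\leq k(k+1).
\end{equation*}
Inserting this and $\Delta G_nf_t=-f_t+P^nf_t$ in~\eqref{eq:derivative}, we obtain
\begin{equation*}
V_n'(t)\leq\EE\Big[a_t(0)\big(a_t(0)+1-2\eta_t(0)+2m(0)\big)\Big]+2(a_t,P^nf_t).
\end{equation*}
Whenever $a_t(0)>0$, we have $a_t(0)\leq\eta_t(0)$ and $\eta_t(0)\geq2$, and so $a_t(0)+1-2\eta_t(0)\leq-1$. With $\lambda=1-2(\rho+\epsilon)>0$, this yields
\begin{equation}\label{eq:dissipation}
V_n'(t)\leq-\lambda\,\EE[a_t(0)]+2\|a_t\|\,\|P^nf_t\|.
\end{equation}

It remains to remove the last term. Fix $T>0$. By~\eqref{eq:moments}, $\|a_t\|$ and $\|f_t\|$ are bounded on $[0,T]$. Hence~\eqref{eq:initial} and~\eqref{eq:dissipation} show that $V_n(t)\leq K_T$ on $[0,T]$, for some $K_T$ independent of $n$. Since $P^j\geq P^{2n}$ for $j<n$, we also have $V_n(t)\geq\frac n2\|P^nf_t\|^2$. Thus $\|P^nf_t\|\to0$ uniformly on $[0,T]$.

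Integrate~\eqref{eq:dissipation} over $[0,T]$, use $V_n(T)\geq0$, and let first $n$ and then $T$ tend to infinity. We get
\begin{equation*}
\EE\int_0^\infty a_t(0)\,\mathrm dt\leq\frac K\lambda.
\end{equation*}
The left-hand side bounds the expected number of topplings at the origin. Almost surely, then, every site topples finitely often, and the process fixates.
\end{proof}

\subsection{The matching}

We try to spread the particles evenly inside small boxes. Where a box is too crowded, we try again in a larger one.

\begin{proof}[Proof of Proposition~\ref{prop:matching}]
Independently of $\eta_0$, choose nested partitions $\mathcal D_0,\mathcal D_1,\dots$ of $\ZZ^d$, where $\mathcal D_j$ is a grid of cubes of side $2^j$. Given $\mathcal D_j$, the grid $\mathcal D_{j+1}$ is uniform among the $2^d$ possibilities. The law of this sequence is translation invariant. Each cube of $\mathcal D_{j+1}$ is the parent of $2^d$ children in $\mathcal D_j$.

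Call a cube \emph{crowded} if the average of $\eta_0$ over it exceeds $\rho+\epsilon$. By Cram\'er's bound, there is $c>0$ such that, for $j\geq1$,
\begin{equation}\label{eq:crowded}
\PP\big[\text{the cube of }\mathcal D_j\text{ containing } x\text{ has a crowded child}\big]\leq2^d\exp\big(-c2^{(j-1)d}\big).
\end{equation}
Let $Q(x)$ be the largest cube that contains $x$ and has a crowded child, or $Q(x)=\{x\}$ if there is none. By~\eqref{eq:crowded}, $Q(x)$ is well defined almost surely, and $\EE[|Q(x)|^2]<\infty$.

Since the grids are nested, the cubes $Q(x)$ form a partition of $\ZZ^d$. None of them is crowded, because otherwise its parent would be a larger cube with a crowded child. Let $m(x)$ be the average of $\eta_0$ over $Q(x)$. Then $0\leq m\leq\rho+\epsilon$, and $\eta_0-m$ sums to zero on each cube of the partition.

In each such cube fix a spanning tree, chosen as a function of the side length only. There is a unique flow on this tree with divergence $\eta_0-m$. Let $F_i(x)$ be its value on the edge from $x$ to $x+e_i$, and set it to zero on edges outside the trees. Then~\eqref{eq:divergence} holds. The flow through an edge is a sum of $\eta_0-m$ over part of the cube, so $|F_i(x)|\leq(\rho+\epsilon)|Q(x)|$. In particular, it is square integrable.
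\end{proof}

\section{The frozen phase}\label{sec:frozen}

From now on we consider the conserved lattice gas, and write $\rho_*=1/(2d)$. We first set up the scales, then prove an estimate that links two consecutive scales, and finally iterate it.

\subsection{The box notation}

Fix $\epsilon\in(0,\rho_*/2)$. Let $\beta\in(0,1)$ be a small parameter, to be chosen in terms of $d$ and $\epsilon$, and put $\delta=\beta^{d+3}$. For an integer $R\geq1/\delta$, define
\begin{equation}\label{eq:scales}
\ell=\lceil\delta R\rceil\qquad\text{and}\qquad n=\lceil\beta^2R^2\rceil,
\end{equation}
so that $\ell\leq2\delta R$ and $\beta R\leq\sqrt n\leq2\beta R$. The constant $C$ still depends only on $d$. The positive constants $c_1$ and $C_1$ may also depend on $\epsilon$ and $\beta$, and may change from line to line.

Let $b$ be the uniform probability on $B_\ell$. We say that $\eta_0$ is \emph{sparse at scale $R$} if
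\begin{equation}\label{eq:sparse}
(b*\eta_0)(x)\leq\rho_*-2\epsilon,\qquad\text{for all } x\in B_{3R}.
\end{equation}
Define the accumulated activity in $B_R$, and the time at which it becomes large:
\begin{equation}\label{eq:tau}
U_t(R)=\int_0^t\sum_{x\in B_R}a_s(x)\,\mathrm ds,\qquad\tau_R=\inf\big\{t\geq0:U_t(R)\geq\delta R^{d+2}\big\}.
\end{equation}
The next proposition says that a box is unlikely to reach its threshold before the box of the following scale does.

\begin{prop}\label{prop:one_scale}
There is a choice of $\beta=\beta(d,\epsilon)$ such that, for every integer $R\geq1/\delta$ and every deterministic $\eta_0$ that is sparse at scale $R$,
\begin{equation}
\PP[\tau_R<\tau_{4R}]\leq C_1e^{-c_1R^d}.
\end{equation}
\end{prop}

\subsection{Estimates on one scale}

Throughout this subsection, $R$ and $\eta_0$ are as in Proposition~\ref{prop:one_scale}. Fix, depending only on $d$, a smooth function $\Phi:\RR^d\to[0,1]$ that equals one on $[-1,1]^d$ and vanishes outside $[-3,3]^d$. Put $\varphi(x)=\Phi(x/R)$, so that $|\nabla\varphi|\leq C/R$ and $|\nabla^2\varphi|\leq C/R^2$.

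The background at this scale is obtained by spreading each initial particle over a box of radius $\ell$. For a configuration $\eta$, set
\begin{equation}\label{eq:W}
m=b*(\varphi\eta_0),\qquad f=\varphi\eta-m,\qquad\psi=G_nf,\qquad W(\eta)=\langle f,\psi\rangle\geq0.
\end{equation}
We write $f_t$ for $f$ evaluated at $\eta_t$. Note that $|f|\leq1$, and that $W$ depends only on the restriction of $\eta$ to $B_{3R}$.

The first lemma bounds the initial value, the jumps and the drift of $W$.

\begin{lemma}\label{lemma:drift}
We have $W(\eta_0)\leq C\beta\delta R^{d+2}$. A single jump changes $W$ by at most $CR$. For every configuration $\eta$,
\begin{equation}\label{eq:drift}
\LL W(\eta)\leq-4\epsilon\sum_{x\in B_R}a(x)+\Big(C\beta+2\max_{x\in B_{3R}}|P^nf(x)|\Big)\sum_{x\in B_{4R}}a(x).
\end{equation}
\end{lemma}

\begin{proof}
For $\theta\in[-\pi,\pi]^d$, the Fourier transforms of $b$ and $g_n$ satisfy
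\begin{equation*}
\big(1-\hat b(\theta)\big)^2\leq2\big(1-\hat b(\theta)\big)\leq C\ell^2|\theta|^2\qquad\text{and}\qquad0\leq\hat g_n(\theta)\leq C|\theta|^{-2},
\end{equation*}
the second by~\eqref{eq:green}. Since $f_0=\varphi\eta_0-b*(\varphi\eta_0)$, Parseval's identity gives
\begin{equation*}
W(\eta_0)\leq C\ell^2\|\varphi\eta_0\|_2^2\leq C\delta^2R^{d+2}\leq C\beta\delta R^{d+2}.
\end{equation*}

A jump from $x$ to $y\sim x$ adds $\varphi(y)\ind_y-\varphi(x)\ind_x$ to $f$. It therefore changes $W$ by
\begin{equation}\label{eq:increment}
2\big(\varphi(y)\psi(y)-\varphi(x)\psi(x)\big)+q(x,y),
\end{equation}
where
\begin{equation*}
q(x,y)=2\big(g_n(0)-g_n(e_1)\big)\varphi(x)\varphi(y)+g_n(0)\big(\varphi(x)-\varphi(y)\big)^2.
\end{equation*}
Lemma~\ref{lemma:green} and $|f|\leq1$ imply
\begin{equation}\label{eq:bounds}
0\leq q(x,y)\leq2\varphi(x)^2+\frac CR,\qquad\|\psi\|_\infty\leq n,\qquad\|\nabla\psi\|_\infty\leq C\sqrt n.
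\end{equation}
Hence~\eqref{eq:increment} is at most $CR$ in absolute value. It vanishes unless $x\in B_{4R}$.

Now sum~\eqref{eq:increment} against the jump rates. For the first term, use Lemma~\ref{lemma:gradient} with the fixed function $h=\varphi\psi$. For the second, recall that an active particle has at most $2d-1$ empty neighbours, so its total jump rate is at most $1-\rho_*$. We obtain
\begin{equation}\label{eq:drift_1}
\LL W\leq\sum_{x\in B_{4R}}a(x)\Big[2\Delta(\varphi\psi)(x)+2(1-\rho_*)\varphi(x)^2+\frac CR\Big].
\end{equation}

By the discrete product rule and~\eqref{eq:bounds},
\begin{equation*}
\big|\Delta(\varphi\psi)-\varphi\Delta\psi\big|\leq C\Big(\frac n{R^2}+\frac{\sqrt n}R\Big)\leq C\beta.
\end{equation*}
At an active site we have $\eta(x)=1$, so~\eqref{eq:green} gives
\begin{equation*}
\Delta\psi(x)=-\varphi(x)+m(x)+P^nf(x).
\end{equation*}
Finally, if $\varphi(x)>0$, then $x\in B_{3R}$, and~\eqref{eq:sparse} gives
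\begin{equation*}
m(x)\leq\varphi(x)(b*\eta_0)(x)+\frac{C\ell}R\leq(\rho_*-2\epsilon)\varphi(x)+C\beta.
\end{equation*}
Since $1/R\leq\beta$, the bracket in~\eqref{eq:drift_1} at an active site is at most
\begin{equation*}
2\varphi(x)^2\big[-1+(\rho_*-2\epsilon)+(1-\rho_*)\big]+2\varphi(x)|P^nf(x)|+C\beta.
\end{equation*}
The first term equals $-4\epsilon\varphi(x)^2$, and $\varphi=1$ on $B_R$. This proves~\eqref{eq:drift}.
\end{proof}

To control fluctuations we use Freedman's inequality in continuous time~\cite{freedman,vdg}. If $M$ is a c\`adl\`ag martingale with $M_0=0$, jumps bounded by $J$, and predictable quadratic variation bounded by $v$, then
\begin{equation*}
\PP\Big[\sup_t|M_t|\geq s\Big]\leq2\exp\Big(-\frac{s^2}{2(v+Js)}\Big).
\end{equation*}
Suppose that $H$ depends only on the configuration in $B_{3R}$ and changes by at most $J$ in a single jump. Let $M^H_t=H(\eta_t)-H(\eta_0)-\int_0^t\LL H(\eta_s)\,\mathrm ds$. Only jumps from $B_{4R}$ affect $H$, so the predictable quadratic variation of $M^H$ at time $t$ is at most $J^2U_t(4R)$. Stopping at $\tau_{4R}$, we get
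\begin{equation}\label{eq:freedman}
\PP\Big[\sup_{t\leq\tau_{4R}}|M^H_t|\geq s\Big]\leq2\exp\Big(-\frac{s^2}{2J^2\delta(4R)^{d+2}+2Js}\Big).
\end{equation}

The second lemma shows that the density, averaged over distances of order $\beta R$, barely moves before time $\tau_{4R}$.

\begin{lemma}\label{lemma:density}
With probability at least $1-C_1e^{-c_1R^d}$, we have $|P^nf_t(x)|\leq C\beta$ for all $x\in B_{3R}$ and all finite $t\leq\tau_{4R}$.
\end{lemma}

\begin{proof}
At time zero,~\eqref{eq:heat} gives
\begin{equation*}
\|P^nf_0\|_\infty\leq\|p_n-p_n*b\|_1\leq\frac{C\ell}{\sqrt n}\leq\frac{C\delta}\beta\leq C\beta.
\end{equation*}
For $x\in B_{3R}$, let $h_x(y)=\varphi(y)p_n(x-y)$ and $H_x(\eta)=\langle h_x,\eta\rangle$. Lemma~\ref{lemma:gradient} yields
\begin{equation}\label{eq:density_change}
P^nf_t(x)-P^nf_0(x)=\int_0^t\langle\Delta h_x,a_s\rangle\,\mathrm ds+M^{H_x}_t.
\end{equation}
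By~\eqref{eq:heat} and the bounds on $\varphi$,
\begin{equation*}
\|\nabla h_x\|_\infty\leq C(\beta R)^{-d-1}\qquad\text{and}\qquad\|\Delta h_x\|_\infty\leq C(\beta R)^{-d-2}.
\end{equation*}
Moreover, $\Delta h_x$ is supported in $B_{4R}$. For $t\leq\tau_{4R}$, the integral in~\eqref{eq:density_change} is therefore bounded in absolute value by $C(\beta R)^{-d-2}\delta(4R)^{d+2}\leq C\beta$.

For the martingale, apply~\eqref{eq:freedman} with $J=C(\beta R)^{-d-1}$ and $s=\beta$. The resulting bound is at most $2e^{-c_1R^d}$. A union bound over $x\in B_{3R}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one_scale}]
Apply~\eqref{eq:freedman} to $W$, with $J=CR$ and $s=\epsilon\delta R^{d+2}$. Outside an event of probability at most $C_1e^{-c_1R^d}$, the conclusion of Lemma~\ref{lemma:density} holds and
\begin{equation*}
\sup_{t\leq\tau_{4R}}|M^W_t|\leq\epsilon\delta R^{d+2}.
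\end{equation*}
Suppose that, in addition, $\tau_R<\tau_{4R}$. At the finite time $t=\tau_R$ we have $U_t(R)=\delta R^{d+2}$ and $U_t(4R)\leq\delta(4R)^{d+2}$. Lemma~\ref{lemma:drift} then gives
\begin{equation*}
0\leq W(\eta_t)\leq W(\eta_0)-4\epsilon U_t(R)+C\beta U_t(4R)+M^W_t\leq(C\beta-3\epsilon)\,\delta R^{d+2}.
\end{equation*}
The constant $C$ depends only on $d$. If we choose $\beta$ with $C\beta\leq\epsilon$, the right-hand side is negative, which is a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{teo:fixation} and~\ref{teo:tail}}

Let $\beta$ be given by Proposition~\ref{prop:one_scale}. Since $a\leq1$, we always have $\tau_R\geq\delta R^{d+2}/|B_R|$, and this tends to infinity with $R$. So, if $\tau_R$ is finite, the sequence $(\tau_{4^jR})_{j\geq0}$ cannot be non-increasing. In other words,
\begin{equation}\label{eq:cascade}
\{\tau_R<\infty\}\subset\bigcup_{j\geq0}\big\{\tau_{4^jR}<\tau_{4^{j+1}R}\big\}.
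\end{equation}
Summing Proposition~\ref{prop:one_scale} over $j$, we find that, for every integer $R\geq1/\delta$,
\begin{equation}\label{eq:all_scales}
\PP[\tau_R<\infty]\leq C_1e^{-c_1R^d},\qquad\text{if }\eta_0\text{ is sparse at all the scales } 4^jR,\ j\geq0.
\end{equation}

Let $u_t(x)=\int_0^ta_s(x)\,\mathrm ds$, and let $N_t(x)$ count the rings of the clock at $x$, up to time $t$, at which $x$ holds an active particle. This bounds the number of jumps from $x$. The process $\exp\{N_t(x)-(e-1)u_t(x)\}$ is a martingale with mean one. By Fatou's lemma and Markov's inequality,
\begin{equation}\label{eq:counting}
\PP\big[N_\infty(x)\geq k,\ u_\infty(x)\leq k/3\big]\leq e^{-k+(e-1)k/3}\leq e^{-k/3}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{teo:fixation}]
Choose $\epsilon>0$ with $\bar\rho(\eta_0)<\rho_*-2\epsilon$. Taking $\gamma=\delta/3$ and radius $3R$ in~\eqref{eq:upper_density}, we see that $\eta_0$ is sparse at every sufficiently large scale. By~\eqref{eq:all_scales} and the Borel--Cantelli lemma, almost surely $\tau_R=\infty$ for all large $R$. Hence $u_\infty(x)<\infty$ for every $x$.

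Letting $k\to\infty$ in~\eqref{eq:counting}, we get $N_\infty(x)<\infty$ almost surely for every $x$, so the process fixates. Each function $t\mapsto a_t(x)$ is then eventually constant. It is also integrable, so its limit is zero.

Finally, under a translation invariant ergodic law of density $\rho$, we have $\bar\rho(\eta_0)\leq\rho$ almost surely, by Lemma~\ref{lemma:ergodic} below. The last assertion follows by conditioning on $\eta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:tail}]
Take $\epsilon=(\rho_*-\rho)/3$, so that $\rho_*-2\epsilon=\rho+\epsilon$. By Hoeffding's inequality and a union bound,
\begin{equation*}
\PP[\eta_0\text{ is not sparse at scale } R]\leq|B_{3R}|\,e^{-2\epsilon^2|B_\ell|}\leq C_1e^{-c_1R^d}.
\end{equation*}
Summing this over the scales $4^jR$ and using~\eqref{eq:all_scales}, we obtain $\PP[\tau_R<\infty]\leq C_1e^{-c_1R^d}$ for all integers $R\geq1/\delta$.

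Given a large $k$, let $R$ be the largest integer with $\delta R^{d+2}\leq k/3$. On the event $\{\tau_R=\infty\}$ we have $u_\infty(0)\leq U_\infty(R)\leq k/3$. Hence~\eqref{eq:counting} gives
\begin{equation*}
\PP[N\geq k]\leq C_1e^{-c_1R^d}+e^{-k/3}\leq C_1\exp\big(-c_1k^{d/(d+2)}\big).
\end{equation*}
Small values of $k$ are covered by adjusting the constants.
\end{proof}

\appendix

\section{Ergodic initial laws}\label{apdx}

Here $\eta_0\in\{0,1\}^{\ZZ^d}$ has a translation invariant ergodic law of density $\rho$. Both lemmas are standard, and we include them for completeness.

\begin{lemma}\label{lemma:ergodic}
Almost surely, $\bar\rho(\eta_0)\leq\rho$.
\end{lemma}

\begin{proof}
Apply the multiparameter ergodic theorem~\cite[Chapter 6]{krengel} to rectangles with a corner at the origin, and use inclusion-exclusion. Almost surely, for every cube $Q\subset\RR^d$ with rational vertices,
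\begin{equation*}
R^{-d}\sum_{x\in RQ\cap\ZZ^d}\eta_0(x)\longrightarrow\rho\operatorname{vol}(Q),\qquad\text{as } R\to\infty.
\end{equation*}
Fix $\gamma>0$ and a rational $\gamma'>\gamma$. There is a finite family of such cubes, of side $2\gamma'$, with the following property: for large $R$, each box $x+B_{\lceil\gamma R\rceil}$ with $x\in B_R$ lies in $RQ$ for some $Q$ in the family. The upper limit in~\eqref{eq:upper_density} is thus at most $\rho(\gamma'/\gamma)^d$. Now let $\gamma'\downarrow\gamma$.
\end{proof}

\begin{lemma}
If $1/2<\rho<1$, then almost surely the conserved lattice gas does not fixate.
\end{lemma}

\begin{proof}
The pair formed by $\eta_0$ and the graphical construction is ergodic, so fixation has probability zero or one. Suppose it has probability one. The limit $\eta_\infty$ is then ergodic. By Lemma~\ref{lemma:gradient} and translation invariance, $\EE[\eta_t(0)]=\rho$ for all $t$, so $\eta_\infty$ has density $\rho$.

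No jump is allowed in $\eta_\infty$, since a jump that remains allowed forever is eventually performed. Hence all neighbours of an active particle are occupied, and so they are active too. It follows that $\eta_\infty$ is either completely full or has no two adjacent particles. By ergodicity, either $\rho=1$ or $\rho\leq1/2$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bt} R.~Baldasso and A.~Teixeira. Spread of an infection on the zero range process. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 2020.

\bibitem{bes} O.~Blondel, C.~Erignoux and M.~Simon. Stefan problem for a nonergodic facilitated exclusion process. \emph{Probab. Math. Phys.} 2, 2021.

\bibitem{bp} A.~Bou-Rabee and C.~Panagiotis. Sharpness and critical scaling of parking. arXiv:2609.02820, 2026.

\bibitem{crs} M.~Cabezas, L.~T.~Rolla and V.~Sidoravicius. Recurrence and density decay for diffusion-limited annihilating systems. \emph{Probab. Theory Related Fields} 170, 2018.

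\bibitem{caffarelli} L.~A.~Caffarelli. The obstacle problem revisited. \emph{J. Fourier Anal. Appl.} 4, 1998.

\bibitem{cft} C.~Campailla, N.~Forien and L.~Taggi. The critical density of the stochastic sandpile model. Preprint, 2024.

\bibitem{cy} C.-C.~Chang and H.-T.~Yau. Fluctuations of one dimensional Ginzburg--Landau models in nonequilibrium. \emph{Comm. Math. Phys.} 145, 1992.

\bibitem{dmvz} R.~Dickman, M.~A.~Mu\~noz, A.~Vespignani and S.~Zapperi. Paths to self-organized criticality. \emph{Braz. J. Phys.} 30, 2000.

\bibitem{erss} C.~Erignoux, A.~Roget, A.~Shapira and M.~Simon. Hydrodynamic behavior near dynamical criticality of a facilitated conservative lattice gas. \emph{Phys. Rev. E} 110, 2024.

\bibitem{freedman} D.~A.~Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3, 1975.

\bibitem{fs} T.~Funaki and H.~Spohn. Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model. \emph{Comm. Math. Phys.} 185, 1997.

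\bibitem{vdg} S.~van de Geer. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23, 1995.

\bibitem{gls} S.~Goldstein, J.~L.~Lebowitz and E.~R.~Speer. Approach to hyperuniformity of steady states of facilitated exclusion processes. \emph{J. Phys.: Condens. Matter} 36, 2024.

\bibitem{hl} D.~Hexner and D.~Levine. Hyperuniformity of critical absorbing states. \emph{Phys. Rev. Lett.} 114, 2015.

\bibitem{krengel} U.~Krengel. \emph{Ergodic Theorems}. De Gruyter, 1985.

\bibitem{ll} G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{manna} S.~S.~Manna. Two-state model of self-organized criticality. \emph{J. Phys. A} 24, 1991.

\bibitem{pr} M.~Podder and L.~T.~Rolla. Uniform threshold for fixation of the stochastic sandpile model on the line. \emph{J. Stat. Phys.} 182, 2021.

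\bibitem{rs} L.~T.~Rolla and V.~Sidoravicius. Absorbing-state phase transition for driven-dissipative stochastic dynamics on $\ZZ$. \emph{Invent. Math.} 188, 2012.

\bibitem{rsz} L.~T.~Rolla, V.~Sidoravicius and O.~Zindy. Universality and sharpness in activated random walks. \emph{Ann. Henri Poincar\'e} 20, 2019.

\bibitem{rpv} M.~Rossi, R.~Pastor-Satorras and A.~Vespignani. Universality class of absorbing phase transitions with a conserved field. \emph{Phys. Rev. Lett.} 85, 2000.

\bibitem{st} V.~Sidoravicius and A.~Teixeira. Absorbing-state transition for stochastic sandpiles and activated random walks. \emph{Electron. J. Probab.} 22, 2017.

\bibitem{stt} A.~Stauffer and L.~Taggi. Critical density of activated random walks on transitive graphs. \emph{Ann. Probab.} 46, 2018.

\end{thebibliography}

\end{document}
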